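# Convergence of Belief Propagation for Pairwise Convex Models via Wasserstein Gradient Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Gaussian models, loopy belief propagation converges whenever the energy is a strictly convex sum of convex one- and two-variable terms. For general non-Gaussian convex models, the available guarantees need an additional condition that limits the interactions, such as scaled diagonal dominance. We remove this condition. For scalar variables with strongly convex node potentials and smooth convex pair potentials, both sum-product and min-sum converge on every finite graph, at every interaction strength, from any convex initial messages and under totally asynchronous updates. The convergence is exponential, with an exponent of the optimal order. For min-sum we also prove convergence without curvature bounds, which answers the pairwise case of a question of Moallemi and Van Roy. The sum-product limit is asymptotically exact on locally tree-like graphs. The proofs enclose the Wasserstein gradient flows of all computation trees in a single flow of intervals, which contracts because of an inequality for convex functions on a rectangle.

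## 1 Introduction

Computing the marginals of a high-dimensional distribution is a basic task in Bayesian statistics. Mean-field variational inference approximates the distribution by a product. Belief propagation (BP) also retains the dependence between neighboring variables. It is exact on trees, and its fixed points are stationary points of the Bethe free energy [22]. Its zero-temperature version, min-sum, is a distributed algorithm for minimizing the energy.

The weakness of BP is that it need not converge on graphs with cycles. It is not a descent method, and convexity of the energy does not by itself prevent divergence. Gaussian BP does converge if the node potentials are strictly convex and the pair potentials are convex [13, 14]. This paper shows that the same principle holds for non-Gaussian models.

### 1.1 Related work

Weiss and Freeman [20] proved convergence of Gaussian BP under diagonal dominance. Malioutov, Johnson and Willsky [13] and Moallemi and Van Roy [14] extended this to quadratic energies with a convex pairwise decomposition; see also [18]. For quadratic energies, such a decomposition is equivalent to *scaled diagonal dominance*: there are weights $\omega_i>0$ and $\lambda<1$ with

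$$
\sum_{j\ne i}\omega_j\,|\partial_{ij}F(x)|\le\lambda\,\omega_i\,\partial_{ii}F(x)\qquad\text{for all } i \text{ and } x. \tag{1}
$$

The closest earlier result is that of Moallemi and Van Roy [15]. They proved convergence of min-sum for sums of convex terms satisfying (1), and asked whether (1) can be dropped when communication delays are bounded. Zhang and Fu [23] relaxed other hypotheses but kept (1). Outside the quadratic case, (1) is restrictive because one set of weights must work at every point (Section 5.1).

General guarantees for sum-product assume weak interactions, or assume uniqueness of the Gibbs measure on the computation tree [9, 19]. Continuous models on regular trees are studied in [7, 12]. We know of no earlier convergence theorem for general convex pair potentials of arbitrary strength.

Our use of gradient flows resembles the approach of Yao and Yang [21] to mean-field inference. They identify the variational fixed point with a stationary point of a Wasserstein gradient flow, and obtain algorithmic convergence from the contraction that convexity provides. Further results on mean-field inference in this spirit include [2, 5, 11].

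We also use several established devices: enclosure by differential inequalities [16], bounding chains [8], nested boxes for asynchronous iterations [4], synchronous coupling of infinite systems [6], and the mass transport principle [1]. The ingredient we believe to be new is Lemma 2.1, which makes these enclosures contract without any dominance condition.

### 1.2 Contribution summary

Methodologically, we view each BP belief as a marginal of the stationary point of a gradient flow on a tree. The usual contraction controls a sum of squares over the whole tree. This is too weak, because the boundary of the tree can grow exponentially. We instead construct an interval-valued flow that follows all boundary conditions at once.

Theoretically, we prove three results.

- Min-sum converges without (1), even with unbounded delays (Theorem 4.1).
- Sum-product has a unique fixed point with convex messages. Both algorithms converge exponentially from arbitrary convex messages (Theorem 4.2).
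- On locally tree-like graphs, the limiting beliefs approximate the true marginals with an explicit dimension-free error (Theorem 4.3).

Examples show that the exponent has the correct order and that convergence fails for three-variable factors.

### 1.3 Organization

Section 2 formulates the problem and states the rectangle inequality. Section 3 introduces the interval flow. Sections 4 and 5 contain the main theorems and the examples, and Section 6 discusses limitations. The proofs are in the appendices.

### 1.4 Notation

Throughout, $G=([n],E)$ is a finite connected simple graph with at least one edge, neighbor sets $N(i)$ and maximum degree $\Delta$. A *box* is a product $B=\prod_iB_i$ of compact intervals $B_i=[B_i^-,B_i^+]$. We write $W_2$ for the quadratic Wasserstein distance and $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

## 2 Preliminary Results and Problem Formulation

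### 2.1 Gradient flow of the KL divergence

Let $H:\mathbb R^N\to\mathbb R$ be $\alpha$-strongly convex with minimizer $z$, and let $T\ge0$ be a temperature. Put $\nu_H\propto e^{-H/T}$ if $T>0$, put $\nu_H=\delta_z$ if $T=0$, and set $\sigma=\sqrt{T/\alpha}$. For $T>0$, the Wasserstein gradient flow of $T\,\mathrm{KL}(\cdot\,\|\,\nu_H)$ is the law of the Langevin diffusion [10]

$$
dX=-\nabla H(X)\,dt+\sqrt{2T}\,d\xi ,
$$

where $\xi$ is a Brownian motion. We use the following standard facts about $X\sim\nu_H$; see [3].

- **(F1)** Each coordinate has variance at most $\sigma^2$. For $T>0$, $\mathbb P(|X_v-\mathbb EX_v|>s)\le2e^{-s^2/(2\sigma^2)}$.
- **(F2)** $\mathbb E|X-z|^2\le N\sigma^2$.
- **(F3)** If $\nabla H$ is Lipschitz, then $\mathbb E\nabla H(X)=0$ and $\nu_H$ is invariant for the diffusion. The distance between two solutions driven by the same noise contracts by $e^{-\alpha t}$.

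### 2.2 Belief propagation

We consider the energy

$$
F(x)=\sum_{i}V_i(x_i)+\sum_{ij\in E}V_{ij}(x_i,x_j),\qquad x\in\mathbb R^n,
$$

with the convention $V_{ij}(x,y)=V_{ji}(y,x)$.

**Assumption A (convexity).** Each $V_{ij}$ is convex and $C^1$. Each $V_i$ is strictly convex and $C^1$, with $V_i'(x)\to\pm\infty$ as $x\to\pm\infty$.

Then $F$ has a unique minimizer $x^*$. Quantitative statements need more.

**Assumption B (curvature).** The potentials are $C^2$, with $0<\alpha\le V_i''\le L$ and $\nabla^2V_{ij}\preceq LI$.

Under Assumption B we write

$$
\Lambda_{ij}=\sup|\partial_1\partial_2V_{ij}|,\qquad \Lambda=\max\Big\{\alpha,\ \max_i\sum_{j\in N(i)}\Lambda_{ij}\Big\},\qquad \kappa=\Lambda/\alpha .
$$

No upper bound on $\kappa$ is imposed.

A message is a function on $\mathbb R$, defined up to an additive constant. The sum-product update ($T>0$) is

$$
J_{i\to j}(x)=-T\log\int e^{-h_x(y)/T}dy,\qquad h_x(y)=V_i(y)+V_{ij}(y,x)+\sum_{l\in N(i)\setminus j}J_{l\to i}(y). \tag{2}
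$$

The min-sum update ($T=0$) is $J_{i\to j}(x)=\min_yh_x(y)$. In both cases convex inputs give a convex output, by [17] when $T>0$, and

$$
J_{i\to j}'(x)=\mathbb E\,\partial_1V_{ji}(x,Y),\qquad Y\sim\nu_{h_x}. \tag{3}
$$

Under Assumption B the output minus $Lx^2/2$ is concave, so (3) is $L$-Lipschitz.

The node belief is $b_i=\nu_H$ with $H=V_i+\sum_{l\in N(i)}J_{l\to i}$. The pair belief is $b_{ij}=\nu_H$ with

$$
H(x,y)=V_i(x)+V_j(y)+V_{ij}(x,y)+\sum_{l\in N(i)\setminus j}J_{l\to i}(x)+\sum_{l\in N(j)\setminus i}J_{l\to j}(y).
$$

For $T=0$, the node belief at time $t$ is a point mass, whose location we denote by $x_i^{(t)}$.

**Schedules.** At each integer time, some stored messages are recomputed from inputs stored at earlier times. The schedule is *totally asynchronous* if every message is recomputed infinitely often and the times at which the inputs were stored tend to infinity [4].

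An initial message has *depth* $0$. A recomputed message has depth one plus the least depth of its inputs, and depth $\infty$ if it has no inputs. Let $k_t$ be the least depth of a message stored at time $t$. Under total asynchronism $k_t\to\infty$, by induction on the depth. For synchronous updates, $k_t\ge t$.

### 2.3 An inequality on rectangles

**Lemma 2.1 (rectangle inequality).** *Let $\Psi:\mathbb R^2\to\mathbb R$ be convex and $C^1$. Let $I$ and $K$ be compact intervals of lengths $w$ and $w'$. Then*

$$
w\Big[\min_{y\in K}\partial_1\Psi(I^+,y)-\max_{y\in K}\partial_1\Psi(I^-,y)\Big]
+w'\Big[\min_{x\in I}\partial_2\Psi(x,K^+)-\max_{x\in I}\partial_2\Psi(x,K^-)\Big]\ge0 .
$$

Monotonicity of $\nabla\Psi$ compares full gradients at two points. Lemma 2.1 compares only the normal derivatives, at four points chosen independently on the four sides.

For a box $B$, define

$$
D_i^+(x;B)=V_i'(x)+\sum_{j\in N(i)}\min_{y\in B_j}\partial_1V_{ij}(x,y),
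$$

and define $D_i^-$ with $\max$ in place of $\min$. Both are continuous and strictly increasing in $x$, and map $\mathbb R$ onto $\mathbb R$. Let $w_i$ be the length of $B_i$. Summing Lemma 2.1 over the edges gives

$$
\sum_iw_i\big[D_i^+(B_i^+;B)-D_i^-(B_i^-;B)\big]\ \ge\ \sum_iw_i\big[V_i'(B_i^+)-V_i'(B_i^-)\big]. \tag{4}
$$

Inequality (4) takes over the role of (1).

## 3 Belief Propagation via an Interval-Valued Gradient Flow

Assumptions A and B hold in this section. Let $\mathbb T$ be the universal covering tree of $G$. Each vertex $v$ of $\mathbb T$ has a *type* in $[n]$, from which it inherits its potentials and the value $x_v^*$. Unrolling (2) represents each belief as a marginal of a measure on a finite part of $\mathbb T$, with earlier messages attached at the boundary.

Take independent Brownian motions $(\xi_v)_{v\in\mathbb T}$ and a number $K\ge0$. The *interval flow* is

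$$
dI_v^\pm=-D_v^\pm(I_v^\pm;I)\,dt+\sqrt{2T}\,d\xi_v,\qquad I_v^\pm(0)=x_v^*\pm K. \tag{5}
$$

Each endpoint moves as if every neighbor were at the least favorable point of its interval. For $K=0$, (5) is the Langevin diffusion on $\mathbb T$ started at $x^*$.

**Theorem 3.1 (contraction of the interval flow).** *System (5) has a unique solution with second moments bounded uniformly in $v$ on bounded time intervals. The widths $w_v=I_v^+-I_v^-$ are nonnegative. If $v_i$ is any vertex of type $i$, then*

$$
\sum_{i=1}^n\mathbb E\,w_{v_i}(t)^2\le4nK^2e^{-2\alpha t}.
$$

The sum has $n$ terms, however fast $\mathbb T$ grows. The next lemma transfers this estimate to diffusions that have none of the symmetry of $\mathbb T$.

**Lemma 3.2 (enclosure).** *Fix $v$, and let $(Z_u)_{u\sim v}$ be continuous processes. Suppose that*

$$
dZ_v=-\Big[V_v'(Z_v)+\sum_{u\sim v}\partial_1V_{vu}(Z_v,Z_u)\Big]dt+\sqrt{2T}\,d\xi_v .
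$$

*Then the distances $e_u=\operatorname{dist}(Z_u,I_u)$ satisfy*

$$
e_v(t)\le e_v(0)+\sum_{u\sim v}\Lambda_{vu}\int_0^te_u(s)\,ds. \tag{6}
$$

*Moreover, for every $v$,*

$$
\big\|\operatorname{dist}(x_v^*,I_v(t))\big\|_2\le\sigma e^{\Lambda t}. \tag{7}
$$

## 4 Theoretical Results

### 4.1 Analysis of min-sum

**Theorem 4.1 (convergence without diagonal dominance).** *Suppose Assumption A holds and $T=0$. Let each initial message $J_{i\to j}$ be $C^1$, with $J_{i\to j}-V_{ij}(z_{i\to j},\cdot)$ convex for some $z_{i\to j}\in\mathbb R$. Then $x^{(t)}\to x^*$ under every totally asynchronous schedule.*

This is the type of initialization used in [15]. In place of (1), the theorem asks only for strict convexity and superlinear growth of the node potentials. The proof traps the estimates in nested boxes, whose limit is a single point by (4).

### 4.2 Analysis at arbitrary temperature

**Theorem 4.2 (exponential convergence).** *Suppose Assumptions A and B hold. Take any finite convex initial messages and any totally asynchronous schedule. There is a constant $C$, independent of $t$, such that the following hold.*

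*(a) If $T=0$, then $\max_i|x_i^{(t)}-x_i^*|\le Ce^{-k_t/(6\kappa)}$.*

*(b) If $T>0$, then (2) has exactly one fixed point $J^*$ with convex messages. The derivatives of the messages converge locally uniformly to those of $J^*$. For all $ij\in E$,*

$$
W_2(b_i^{(t)},b_i^*)+W_2(b_{ij}^{(t)},b_{ij}^*)\le Ce^{-k_t/(6\kappa)} .
$$

The usual uninformative initialization $J\equiv0$ is allowed. The exponent depends only on $\kappa$. The prefactor may depend on the model (including $n$ and $T$), the initialization and the schedule.

The proof has two steps. We first use (4) to show that the messages cannot escape to infinity. We then run the gradient flow of a computation tree from its stationary measure. Near the root, it stays close to the interval flow for a time proportional to the depth, and during this time the intervals shrink.

### 4.3 Accuracy of the limit

Let $\pi_i$ be the $i$th marginal of $\nu_F$. Let $\eta_k$ be the fraction of vertices of $G$ whose radius-$k$ neighborhood contains a cycle.

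**Theorem 4.3 (accuracy on locally tree-like graphs).** *Under Assumptions A and B, for $T>0$ and every $k\ge1$,*

$$
\Big(\frac1n\sum_{i=1}^nW_2^2(b_i^*,\pi_i)\Big)^{1/2}\le4\sigma e^{-k/(5\kappa)}+2\sigma\sqrt{\eta_k}\,e^{k/5}.
$$

Thus BP is asymptotically exact, on average over the vertices, along any sequence of models with bounded $\kappa$ and $\sigma$ for which $\eta_k\to0$ for each $k$.

## 5 Examples

### 5.1 Logistic models with two covariates per observation

Let $\varphi(s)=\log(1+e^s)$ and

$$
F(x)=\frac\alpha2|x|^2+\sum_s\varphi(a_s^\top x+c_s),
$$

where each $a_s$ has at most two nonzero entries. This class contains the Bradley–Terry and Rasch models with Gaussian priors. After grouping the observations that involve the same variables, Assumptions A and B hold. Theorem 4.2 therefore applies to every data set.

Condition (1) can fail in this class on every graph. Take

$$
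V_{ij}(x,y)=\varphi(x-ay)+\varphi(y-ax),\qquad a>1+4\alpha .
$$

Let $i$ have the smallest weight $\omega_i$, and let $d$ be its degree. Set $x_j=x_i/a$ for $j\in N(i)$ and let $x_i\to\infty$. Then $|\partial_{ij}F|\to a/4$ and $\partial_{ii}F\to\alpha+d/4$. Condition (1) would force $da/4\le\alpha+d/4$, which is false.

### 5.2 The order of the exponent

Let $G$ be 3-regular, with $V_i(x)=\alpha(x-1)^2/2$, $V_{ij}(x,y)=(x-y)^2/2$ and $\alpha<1$. Then $\kappa=3/\alpha$. Let $p>0$ solve $p=P/(1+P)$, where $P=\alpha+2p$. One checks that $p>1/2$.

Start all messages at $p(x-c)^2/2$ with $c\ne1$. Each synchronous round preserves $p$ and multiplies $c-1$ by $1-\alpha/P\ge1-3/\kappa$. The error of the belief mean is proportional to $c-1$. Hence the exponent in Theorem 4.2 is optimal up to a constant factor as $\kappa\to\infty$.

### 5.3 Three-variable factors

Divergence of Gaussian BP with larger factors is well known, and we record a short instance. Let $V_i(x)=x^2/4$, and let every variable belong to four factors of the form $(x_i+x_j+x_l)^2/2$. Suppose all factor-to-variable messages equal $px^2/2-hx$. With $P=1/2+3p$, one synchronous round gives

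$$
p\mapsto\frac{P}{P+2},\qquad h\mapsto-\frac{6h}{P+2}.
$$

Start from $p=1$ and $h\ne0$. Then $p$ stays in $[1/2,1]$ and $|h|$ grows by a factor of at least $12/11$ per round. So convexity of all factors does not suffice beyond the pairwise case.

## 6 Discussion

For scalar pairwise models, convexity of the potentials plays the role that diagonal dominance played in earlier analyses of BP. Some questions remain open. Our assumptions exclude hard constraints, such as those in [7]. Uniqueness is proved only among convex messages. We treat exact updates of function-valued messages, and do not analyze their discretization. Finally, it would be useful to know whether a damped version of BP converges for convex factors of higher order.

## Appendix A. Proofs related to the interval flow

### A.1 Proof of Lemma 2.1

If one interval is a point, the claim is convexity in the other variable. Otherwise rescale the rectangle to $[0,1]^2$, and call the two brackets $g_1$ and $g_2$. We must show $g_1+g_2\ge0$. By symmetry, we may assume $g_1<0$.

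Choose $y_0,y_1\in[0,1]$ such that $g_1=A_1-A_0$, where $A_1=\partial_1\Psi(1,y_1)$ and $A_0=\partial_1\Psi(0,y_0)$. Convexity in $x$ excludes $y_0=y_1$. The reflection $y\mapsto1-y$ preserves both brackets, so we may assume $d:=y_1-y_0\in(0,1]$.

Put $S=\Psi(1,y_1)-\Psi(0,y_0)$ and $y_x=y_0+xd$. For $0<x<1$, convexity along the segment from $(0,y_0)$ to $(1,y_1)$ gives

$$
\Psi(x,y_x)\le\Psi(1,y_1)-(1-x)S=\Psi(0,y_0)+xS .
$$

Convexity along the two horizontal lines gives

$$
\Psi(x,y_1)\ge\Psi(1,y_1)-(1-x)A_1,\qquad \Psi(x,y_0)\ge\Psi(0,y_0)+xA_0 .
$$

Convexity along the vertical line through $x$ now yields

$$
\partial_2\Psi(x,1)\ge\frac{\Psi(x,y_1)-\Psi(x,y_x)}{(1-x)d}\ge\frac{S-A_1}{d},
\qquad
\partial_2\Psi(x,0)\le\frac{\Psi(x,y_x)-\Psi(x,y_0)}{xd}\le\frac{S-A_0}{d}.
$$

These bounds extend to $x\in[0,1]$ by continuity. Hence $g_2\ge-g_1/d\ge-g_1$. ∎

### A.2 Proof of Theorem 3.1

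To define the drift before the ordering is known, read $I_u$ as the segment between its two endpoints. The drift at $v$ is then a Lipschitz function of at most $2(\Delta+1)$ coordinates, uniformly in $v$. Picard iteration in the norm $\sup_v\|\sup_{s\le t}|\cdot|\,\|_2$ gives existence and uniqueness.

The noise cancels in $w_v$, so

$$
\dot w_v=-\big[D_v^+(I_v^+;I)-D_v^-(I_v^-;I)\big].
$$

Since $D_v^+\le D_v^-$ and both are increasing, $\dot w_v\ge0$ whenever $w_v<0$. Thus $w_v\ge0$.

Type-preserving automorphisms of $\mathbb T$ act transitively on the lifts of each directed edge of $G$. By uniqueness, they preserve the law of the solution. Hence the law of $(I_v,I_u)$ for $u\sim v$ depends only on the types of $v$ and $u$.

In $\sum_i\mathbb E[w_{v_i}\dot w_{v_i}]$, each edge $ij$ of $G$ contributes one term at $v_i$ and one at $v_j$. By the preceding paragraph, both expectations may be computed on a single lift of $ij$. Their sum is then nonpositive by Lemma 2.1. The node terms contribute at most $-\alpha\sum_i\mathbb Ew_{v_i}^2$. Therefore

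$$
\frac{d}{dt}\sum_i\mathbb Ew_{v_i}^2\le-2\alpha\sum_i\mathbb Ew_{v_i}^2 ,
$$

and $w_v(0)=2K$ completes the proof. ∎

### A.3 Proof of Lemma 3.2

The difference $Z_v-I_v^+$ is $C^1$ in time. Let $y_u$ be the point of $I_u$ nearest to $Z_u$. When $Z_v>I_v^+$, monotonicity of $V_v'$ and of $\partial_1V_{vu}(\cdot,y)$ gives

$$
\frac d{dt}(Z_v-I_v^+)\le\sum_{u\sim v}\big[\partial_1V_{vu}(Z_v,y_u)-\partial_1V_{vu}(Z_v,Z_u)\big]\le\sum_{u\sim v}\Lambda_{vu}e_u .
$$

The lower endpoint is treated in the same way. This proves (6).

For (7), freeze $Z_u=x_u^*$ for $u\sim v$ and start $Z_v$ at $x_v^*$. Then $Z_v$ is a Langevin diffusion in an $\alpha$-strongly convex potential minimized at $x_v^*$. Itô's formula gives $\|Z_v-x_v^*\|_2\le\sigma$. By (6), the function $\rho(t)=\sup_v\|\operatorname{dist}(x_v^*,I_v(t))\|_2$ satisfies $\rho(t)\le\sigma+\Lambda\int_0^t\rho$. Gronwall's inequality proves (7). ∎

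## Appendix B. A priori bounds on messages

### B.1 Invariant boxes

Let $M\ge0$ and let $B$ be a box containing $x^*$. Define $\Gamma_M(B)$ to be the box whose endpoints solve $D_i^\pm(x;B)=\pm M$. It contains $x^*$, because $D_i^+(x_i^*;B)\le0\le D_i^-(x_i^*;B)$. The map $\Gamma_M$ preserves inclusion.

**Lemma B.1.** *Under Assumption A, for every $M>0$ there is a box $B=B(M)$ containing $x^*$ such that $D_i^\pm(B_i^\pm;B)=\pm M$ for all $i$. Moreover, $B_i^\pm\to\pm\infty$ as $M\to\infty$. If Assumption B also holds and $L_0=(\Delta+1)L$, then*

$$
M/L_0\le|B_i^\pm-x_i^*|\le2M\sqrt n/\alpha .
$$

*Proof.* The iterates of $\Gamma_M$ starting from $\{x^*\}$ increase. Each iterate $B$ satisfies $B\subset\Gamma_M(B)$, which means $D_i^+(B_i^+;B)\le M$ and $D_i^-(B_i^-;B)\ge-M$. By (4),

$$
\sum_iw_i\big[V_i'(B_i^+)-V_i'(B_i^-)-2M\big]\le0 .
$$

Since $x_i^*\in B_i$, each summand is bounded below and tends to infinity with $w_i$. The iterates are therefore bounded, and their limit is the required box. Under Assumption B, the display gives $\alpha|w|^2\le2M\sqrt n\,|w|$, which is the upper bound.

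Finally, $M=D_i^+(B_i^+;B)\le\partial_iF(B_i^+,x^*_{-i})$. This forces $B_i^+\to\infty$. Under Assumption B, the right side is at most $L_0(B_i^+-x_i^*)$. The lower endpoint is symmetric. ∎

Fix $B=B(M)$ and put $\delta=M/(2\Delta)$. A convex $C^1$ message $J_{l\to i}$ is *admissible* if

$$
J_{l\to i}'(B_i^+)\ge\min_{y\in B_l}\partial_1V_{il}(B_i^+,y)-\delta,\qquad
J_{l\to i}'(B_i^-)\le\max_{y\in B_l}\partial_1V_{il}(B_i^-,y)+\delta .
$$

Under Assumption B we also require $J'_{l\to i}$ to be $L$-Lipschitz. The function $V_{il}(\cdot,y)$ is admissible whenever $y\in B_l$.

Let $h$ be the sum of $V_i$ and one admissible message from each neighbor of $i$. Then $h'(B_i^+)\ge M/2$ and $h'(B_i^-)\le-M/2$. Since $h'$ is increasing,

$$
|h'(x)|<M/2\quad\Longrightarrow\quad x\in B_i. \tag{8}
$$

**Lemma B.2.** *Suppose either that $T=0$, or that Assumption B holds and $M>4L_0\sigma$. Then updates of admissible inputs are admissible. For $T=0$ and $x\in B_j$, the minimizer of $h_x$ lies in $B_i$.*

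*Proof.* For $x\in B_j$, the function $h_x$ in (2) is of the form covered by (8). For $T=0$, both claims follow from (8) and (3).

For $T>0$, let $Y\sim\nu_{h_x}$. Facts (F1) and (F3) give $|h_x'(\mathbb EY)|\le L_0\sigma$, so $\mathbb EY\in B_i$. By (3), $J'_{i\to j}(x)$ is within $L\sigma\le\delta$ of $\partial_1V_{ji}(x,\mathbb EY)$. Apply this at $x=B_j^\pm$. ∎

### B.2 Arbitrary convex initial messages

**Lemma B.3.** *Under Assumptions A and B, there is an integer $m\ge2$, depending only on the model, with the following property. Any given message of depth at least $m$, computed from finite convex initial messages, is admissible for all sufficiently large $M$.*

*Proof.* Unroll the message $J_{i\to j}$ into its finite computation tree $\mathcal T$. Place $j$ at level $0$ and the root $o$, of type $i$, at level $1$. Initial messages are attached only at levels $m$ and higher.

Let $H_x$ be the energy on $\mathcal T$ when the value at level $0$ is $x$, and let $z(x)$ be its minimizer. Then

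$$
J_{i\to j}'(x)=\mathbb E\,\partial_1V_{ji}(x,Z_o),\qquad Z\sim\nu_{H_x}. \tag{9}
$$

Put $\zeta=z(x)-z(x_j^*)$, with $\zeta_0=x-x_j^*$ at level $0$. Let $S_r$ be the sum of $\zeta_v^2$ over levels $r$ and higher. Given level $r-1$, the coordinates at levels $r$ and higher minimize an $\alpha$-strongly convex function. Comparing the two optimality conditions gives

$$
\alpha S_r\le L\sum_{v\text{ at level }r}|\zeta_v|\,|\zeta_{\mathrm{parent}(v)}|\le L\sqrt{S_r}\sqrt{\Delta(S_{r-1}-S_r)} .
$$

With $Q=\Delta L^2/\alpha^2$, this reads $S_r\le Q(S_{r-1}-S_r)$. Hence $S_0\le(1+Q)\zeta_0^2$ and

$$
S_m\le(1+Q)\Big(\frac Q{1+Q}\Big)^m\zeta_0^2 .
$$

For $x\in B_j$ we have $|\zeta_0|\le2M\sqrt n/\alpha$. We can therefore choose $m$, independently of $M$ and $\mathcal T$, so that $\sqrt{S_m}\le M/(2L_0)$.

The vector $z(x_j^*)$ does not depend on $M$. By Lemma B.1, for large $M$ and all $x\in B_j$, every level-$m$ coordinate of $z(x)$ lies in the interval of $B$ corresponding to its type. Freeze these coordinates. They send admissible messages to level $m-1$. Repeated use of Lemma B.2 with $T=0$ gives $z_o(x)\in B_i$.

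By (F2) and (9), $J'_{i\to j}(x)$ is within $L\sigma\sqrt{|\mathcal T|}$ of $\partial_1V_{ji}(x,z_o(x))$. This error is at most $\delta$ for large $M$. ∎

## Appendix C. Proofs of the main theorems

### C.1 Proof of Theorem 4.1

The function $J_{i\to j}'-\partial_1V_{ji}(\cdot,z_{i\to j})$ is nondecreasing for each initial message. Choose $M$ so large that $z_{i\to j}\in B_i$ and this function has absolute value at most $\delta$ at $x_j^*$, for all directed edges. Then the initial messages are admissible. By Lemma B.2, so are all later messages.

Put $B^0=B(M)$ and $B^{s+1}=\Gamma_0(B^s)$. Since $\Gamma_0(B^0)\subset B^0$, these boxes decrease. Say that a box $B'$ *confines* $J_{i\to j}$ if for every $x\in B_j'$ there is $y\in B_i'$ with $J'_{i\to j}(x)=\partial_1V_{ji}(x,y)$.

We claim that $B^s$ confines every message of depth at least $s+1$. For $s=0$ this follows from Lemma B.2 and (3). For the induction step, suppose $B^s$ confines the inputs of an update, and let $x\in B_j^{s+1}$. By the definition of $\Gamma_0$, the derivative $h_x'$ is nonnegative at the upper endpoint of $B_i^{s+1}$ and nonpositive at the lower one. The minimizer of $h_x$ thus lies in $B_i^{s+1}$, which proves the claim. The same argument shows that $x^{(t)}\in B^{s+1}$ whenever $k_t\ge s+1$.

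The limit box $B^\infty$ contains $x^*$ and satisfies $D_i^\pm((B_i^\infty)^\pm;B^\infty)=0$. By (4) and strict convexity of the $V_i$, all its widths vanish. Since $k_t\to\infty$, the theorem follows. ∎

### C.2 Decay of boundary influence

Fix $M>4L_0\sigma$ and a root $o\in\mathbb T$. Let $\mathbb B_k$ be the ball of radius $k$ around $o$. Attach an admissible message along each edge entering $\mathbb B_k$, and let $H$ be the resulting energy on the ball. We call $\nu_H$ an *admissible ball measure*.

**Proposition C.1.** *There is a constant $C$, depending only on the model and $M$, such that for $k\ge2$ the marginals on $\mathbb B_1$ of any two admissible ball measures are within $Ce^{-k/(6\kappa)}$ in $W_2$.*

*Proof.* **Step 1: the means are bounded.** Let $X\sim\nu_H$. We show that $\mathbb EX_v\in B_v$ for all $v\in\mathbb B_k$. Integrating out subtrees produces admissible messages, by Lemma B.2. At the root, the claim follows from (F1), (F3) and (8).

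For another vertex $v$ with parent $u$, apply (F3) to the marginal of $(X_v,X_u)$. This gives

$$
\mathbb E\Big[V_v'(X_v)+\partial_1V_{vu}(X_v,X_u)+\sum_{l\ne u}J'_{l\to v}(X_v)\Big]=0 .
$$

By (F1), replacing $X_v$ and $X_u$ by their means changes the left side by at most $(L_0+L)\sigma<M/2$. If $\mathbb EX_u\in B_u$, then (8) gives $\mathbb EX_v\in B_v$. The claim follows by induction from the root.

**Step 2: enclosure.** Let $R$ be the largest side length of $B$, and set

$$
r=k-1,\qquad t=\frac r{5\Lambda},\qquad K=R+2\sigma\sqrt r .
$$

Run the Langevin diffusion $X(\cdot)$ of $H$ from $X(0)\sim\nu_H$, with $X(0)$ independent of the noise. Run (5) with the same Brownian motions. Put $e_v=\operatorname{dist}(X_v,I_v)$ and $a_q(s)=\max_{v\in\mathbb B_q}\|e_v(s)\|_2$.

Step 1 and integration of the tail bound in (F1) give $a_k(0)\le2\sigma e^{-r}$. Stationarity and (7) give $a_k(s)\le(R+2\sigma)e^{\Lambda s}$. Lemma 3.2 applies at every vertex of $\mathbb B_{k-1}$, so for $q<k$,

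$$
a_q(s)\le2\sigma e^{-r}+\Lambda\int_0^sa_{q+1}.
$$

Iterate this $r$ times. Using $r!\ge(r/e)^r$ and $e^{6/5}/5<e^{-1/5}$, we obtain

$$
a_1(t)\le2\sigma e^{-r}e^{\Lambda t}+(R+2\sigma)e^{\Lambda t}\frac{(\Lambda t)^r}{r!}\le(R+4\sigma)e^{-r/5}. \tag{10}
$$

**Step 3: contraction.** Couple the diffusion $\tilde X$ of a second admissible ball measure to the same interval flow. For $v\in\mathbb B_1$, Theorem 3.1 and (10) give

$$
\|X_v(t)-\tilde X_v(t)\|_2\le2K\sqrt n\,e^{-r/(5\kappa)}+2(R+4\sigma)e^{-r/5}.
$$

Both diffusions are stationary, so this is a coupling of the two measures. Since $K=O(\sqrt k)$ and $\kappa\ge1$, the proposition follows. ∎

### C.3 Proof of Theorem 4.2

Let $m$ be as in Lemma B.3. Choose $t_0$ such that all updates after time $t_0$ use inputs of depth at least $m$. Only finitely many messages are produced up to time $t_0$. By Lemma B.3, for all large $M$, those of depth at least $m$ are admissible. By Lemma B.2, so are all later updates. Thus every message of depth at least $m$ in the run is admissible.

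Suppose $k_t\ge k+m$ with $k\ge2$. Unroll a node or pair belief at time $t$ to the ball $\mathbb B_k$. The messages entering the ball have depth at least $m$. The belief is therefore a marginal of an admissible ball measure. The finitely many times with $k_t<m+2$ can be absorbed into $C$.

**Part (a).** The boundary messages $V_{vu}(\cdot,x_u^*)$ are admissible, and the resulting minimizer on the ball is the lift of $x^*$. Proposition C.1 proves the claim.

**Part (b).** Normalize messages by $J(0)=0$, and fix $M>4L_0\sigma$. The admissible families of messages form a nonempty convex set. The endpoint inequalities and the Lipschitz bound control $J'(0)$, so this set is compact in $C^1_{\mathrm{loc}}(\mathbb R)$. The synchronous update preserves it by Lemma B.2, and is continuous by dominated convergence. The Schauder–Tychonoff theorem gives a fixed point $J^*$.

A fixed point equals its own $m$th iterate. By Lemma B.3, $J^*$ is therefore admissible for all large $M$. Choose $M$ suitable for both $J^*$ and the given run. Proposition C.1 gives the bound on the beliefs.

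Starting the algorithm at another convex fixed point shows that it has the same pair beliefs as $J^*$. The measure $\nu_{h_x}$ in (3) is the conditional law of $x_i$ given $x_j=x$ under $b_{ij}$. Hence the pair beliefs determine the messages, which proves uniqueness.

It remains to prove convergence of the messages. Along any sequence of updates of $i\to j$, pass to a subsequence on which the inputs converge in $C^1_{\mathrm{loc}}$. Form pair beliefs from these inputs and the messages of $J^*$ into $j$. They converge to $b_{ij}^*$ by Proposition C.1. The limiting inputs thus give the same conditional laws in (3) as $J^*$, so the outputs converge to $J^*_{i\to j}$. ∎

### C.4 Proof of Theorem 4.3

Let $X^G$ and $X^{\mathbb T}$ be the Langevin diffusions on $G$ and $\mathbb T$, both started at $x^*$. Put $t=k/(5\Lambda)$. We compare $\pi_i$ with $b_i^*$ through these two processes.

**The flow on $G$.** By (F2) and (F3),

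$$
\sum_iW_2^2\big(\operatorname{Law}X_i^G(t),\pi_i\big)\le n\sigma^2e^{-2\alpha t}. \tag{11}
$$

**The flow on $\mathbb T$.** By (6) and Gronwall's inequality, $X^{\mathbb T}$ stays inside every interval flow driven by the same noise. Apply the proof of Proposition C.1 to the ball measures defined by $J^*$. It shows that the law of $X^{\mathbb T}_{v_i}(r/(5\Lambda))$ converges to $b_i^*$ in $W_2$ as $r\to\infty$.

Let $Z$ be the diffusion on $\mathbb T$ started from $x^*$ at time $-s$, and driven by the same noise as $X^{\mathbb T}$ after time $0$. Pair the two terms of each edge as in Section A.2, now using monotonicity of $\nabla V_{ij}$. With Itô's formula this gives

$$
\sum_i\mathbb E|Z_{v_i}(0)-x_i^*|^2\le n\sigma^2,\qquad
\sum_i\mathbb E|Z_{v_i}(t)-X^{\mathbb T}_{v_i}(t)|^2\le n\sigma^2e^{-2\alpha t}.
$$

Letting $s\to\infty$ with $5\Lambda(s+t)$ an integer, we obtain

$$
\sum_iW_2^2\big(\operatorname{Law}X_{v_i}^{\mathbb T}(t),b_i^*\big)\le n\sigma^2e^{-2\alpha t}. \tag{12}
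$$

**Comparison of the two flows.** The proof of (7) with $K=0$ applies on both graphs. At time $s$, every coordinate of either process is therefore within $\sigma e^{\Lambda s}$ of its initial value in $L^2$. For every $i$, the laws of $X_i^G(t)$ and $X_{v_i}^{\mathbb T}(t)$ are thus within $2\sigma e^{k/5}$ in $W_2$.

Suppose the radius-$k$ neighborhood of $i$ contains no cycle. Identify it with the ball around $v_i$, and use the same Brownian motions there. Iterating (6) with $K=0$ a total of $k$ times gives

$$
\|X_i^G(t)-X_{v_i}^{\mathbb T}(t)\|_2\le2\sigma e^{\Lambda t}\frac{(\Lambda t)^k}{k!}\le2\sigma e^{-k/5}.
$$

The root mean square over $i$ of the distances between the two laws is therefore at most $2\sigma e^{-k/5}+2\sigma\sqrt{\eta_k}\,e^{k/5}$. Combine this with (11) and (12) by the triangle inequality. Since $\alpha t=k/(5\kappa)$ and $\kappa\ge1$, the theorem follows. ∎
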